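# Generic unfoldings in nilpotent bifurcation theory: An undecidability theorem

Claude

*Autonomous unpublished manuscript*

**Abstract**

A long-term aim of nilpotent normal form theory is an algorithm for the bifurcations of rest points with large nilpotent linear part. We prove that no such algorithm exists, even for generic unfoldings. There is an integer $n_0$ such that, in *every* generic polynomial unfolding (with rational coefficients) of *every* nilpotent matrix of size $n\ge n_0$, the stability of the bifurcating rest points is undecidable. In the simplest case, no algorithm decides from the integers $c_0,\dots,c_{n-1}$ whether the zero solution of $x^{(n)}+c_{n-1}x^{(n-1)}+\dots+c_0x=x^2$ is stable. The main step is an exact realization theorem: every finite jet of the amplitude equations of a multiple Hopf point occurs, on an attracting center manifold, in every generic unfolding of a large enough nilpotent matrix. The tools are normal forms, Hermite interpolation with control of the roots, a blow-up, and the unsolvability of Hilbert's tenth problem.

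## 1. Introduction

Take a real nilpotent $n\times n$ matrix $N$ in upper Jordan form. An **unfolding** of $N$ is a smooth family

$$\dot{\mathbf x}=\mathbf f(\mathbf x,\boldsymbol\mu),\qquad \mathbf f(\mathbf 0,\mathbf 0)=\mathbf 0,\qquad \mathbf f_{\mathbf x}(\mathbf 0,\mathbf 0)=N, \tag{1.1}$$

with $\mathbf x\in\mathbb R^n$ and finitely many real parameters $\boldsymbol\mu$. A **rest point** is a pair $(\mathbf x,\boldsymbol\mu)$ at which $\mathbf f$ vanishes. The unfolding is **generic** if:

- **(G1)** $\partial^2f_n/\partial x_1^2\neq0$ at $(\mathbf 0,\mathbf 0)$.
- **(G2)** The map $(\mathbf x,\boldsymbol\mu,T)\mapsto(\mathbf f,\,T^{-1}\mathbf f_{\mathbf x}T)\in\mathbb R^n\times\mathfrak{gl}_n$, with $T\in\mathrm{GL}_n$, is a submersion at $(\mathbf 0,\mathbf 0,\mathrm{id})$.

Condition (G2) is the usual transversality to the set of rest points with linear part conjugate to $N$. Both conditions are open, and they are dense when there are enough parameters. For instance, the equation

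$$x^{(n)}=\mu_1+\mu_2x'+\dots+\mu_nx^{(n-1)}+x^2, \tag{1.2}$$

written as a first order system, is a generic unfolding of a single Jordan block. Moving a rest point of (1.2) to the origin gives

$$p(D)x=x^2,\qquad D=d/dt,\qquad p(s)=s^n+c_{n-1}s^{n-1}+\dots+c_0, \tag{1.3}$$

where $\mu_1=-c_0^2/4$ and $\mu_{j+1}=-c_j$ for $j\ge1$.

Murdock [13] names, as the final purpose of the subject, an algorithm that determines how rest points with large nilpotent linear part bifurcate. He divides the task into three steps: describe the normal form, unfold it, and blow up the unfolding. Algorithmic methods for the first two are given in [13] and [14]. The third has advanced one dimension at a time. The case $n=2$ is due to Bogdanov and Takens (see [11]), and there are partial results for $n=3$ and $n=4$ [8, 3].

We show that the third step cannot be done by an algorithm. Let $\mathcal H\subset\mathbb N$ be the halting set. Stability always means Lyapunov stability with $\boldsymbol\mu$ held fixed.

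**1.1. Theorem.** *There is an integer $n_0$ with the following property. Let $N$ be nilpotent, of any Jordan type and of size $n\ge n_0$. Let $\mathbf f$ be any generic unfolding of $N$ that is polynomial with rational coefficients, and let $\rho>0$. Then there is an algorithm assigning to each $q\in\mathbb N$ a rest point of $\mathbf f$, with real algebraic coordinates and norm less than $\rho$, that is asymptotically stable if $q\notin\mathcal H$ and unstable if $q\in\mathcal H$.*

*Consequently neither stability nor asymptotic stability of the rest points of $\mathbf f$ is decidable, in any neighborhood of the origin.*

**1.2. Theorem.** *For each $n\ge n_0$ there is an algorithm assigning to each $q\in\mathbb N$ integers $c_0,\dots,c_{n-1}$ such that the zero solution of (1.3) is asymptotically stable if $q\notin\mathcal H$ and unstable if $q\in\mathcal H$.*

It follows that one cannot decide whether a loss of stability in the unfolding is soft or hard (Corollary 10.1). Both theorems rest on the next one, whose terms are defined in Section 2.

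**1.3. Theorem** *(Realization theorem). Let $m,k\ge1$ and $n\ge(k+3)(2k+3)^m$. Let $G_1,\dots,G_m$ be real polynomials in $I_1,\dots,I_m$, of degree at most $k$ and without constant terms. Then every generic unfolding of an $n\times n$ nilpotent matrix has rest points, arbitrarily near the origin, with $m$ pairs of imaginary eigenvalues and all other eigenvalues in the open left half-plane, whose amplitude equations through degree $k+1$ are*

$$\dot I_j=I_jG_j(I),\qquad j=1,\dots,m,$$

*after a linear change of coordinates and a positive rescaling of time.*

Earlier work runs in two directions.

**1.** Arnold [1] and Ilyashenko [9] showed that the stability problem has no algebraic or analytic solution, and Arnold [2] asked whether it has an algorithmic one for polynomial vector fields. Korda [10] recently gave a negative answer for Lyapunov stability, using homogeneous fields. Shevchenko, Liu, and Liu [16] did so for asymptotic stability, in every degree $\ge3$. Their vector fields are built for the purpose, which leaves open whether undecidable cases occur in the families that bifurcation theory actually studies. Theorem 1.1 shows that they occur in an open set of families, namely all the generic ones at a large nilpotent singularity. In Theorem 1.2 the nonlinearity is one fixed quadratic monomial, and only the linear coefficients vary.

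**2.** Choi and LeBlanc [6] realized arbitrary amplitude jets in scalar delay equations, by fixing the linear part and choosing the nonlinearity. In a generic nilpotent unfolding the situation is reversed. The blow-up leaves only the nonlinear term $x^2$, so the entire jet must come from the choice of $p$. In addition, the remaining roots of $p$ must be kept stable.

**1.4. Remark.** Our $n_0$ is enormous, whereas Korda reaches dimension five with his fields. Nothing is claimed here about unfoldings of small nilpotent matrices.

The paper has three parts. Part 1 (Section 2) sets up amplitude equations. Part 2 (Sections 3–7) proves the realization theorem, first for (1.3) and then for all generic unfoldings. Part 3 (Sections 8–10) encodes a Diophantine equation in amplitude equations, in a way that no higher order terms can disturb, and completes the proofs. The main definitions are located as follows.

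1. Section 2 for critical polynomials, weights, resonance, and amplitude polynomials. Notations $\omega_j,s_\nu,C_p,I,r,\mathcal D,g_j,G_j$.
2. Sections 3–5 for nodes, levels, pure monomials, and admissible polynomials. Notations $X,H_\nu,Z_\sigma,A_{j\nu},V,K$.
3. Sections 8–9 for the Diophantine construction. Notations $P,\psi,F,\Psi,\xi$.

# Part 1. Background

## 2. Amplitude equations

Fix integers $m,k\ge1$ and put $\omega_j=(4k+3)^{j-1}$ for $j=1,\dots,m$. For $\nu\in\mathbb Z^m$ write

$$|\nu|=|\nu_1|+\dots+|\nu_m|,\qquad s_\nu=i(\nu_1\omega_1+\dots+\nu_m\omega_m).$$

The numbers $s_\nu$ with $|\nu|\le2k+1$ are distinct, by uniqueness of balanced expansions in base $4k+3$.

A real monic polynomial $p$ of degree $n$ is **critical** if $\pm i\omega_1,\dots,\pm i\omega_m$ are simple roots and all other roots have negative real part. The critical polynomials form an open subset of the affine space of real monic polynomials of degree $n$ divisible by $\prod(s^2+\omega_j^2)$.

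Let $C_p$ be the companion matrix of $p$, with ones above the diagonal and last row $(-c_0,\dots,-c_{n-1})$. Consider

$$\dot{\mathbf w}=C_p\mathbf w+\mathbf Q(\mathbf w), \tag{2.1}$$

where $\mathbf Q$ is smooth and vanishes at the origin together with its first derivatives. Equation (1.3) is the case $\mathbf Q=w_1^2\mathbf e_n$.

For $z\in\mathbb C^m$ put $I_j=z_j\bar z_j$ and $r=I_1+\dots+I_m$. The monomial $M=z^\alpha\bar z^\beta$ has **weight** $\alpha-\beta$. It is **resonant** if its weight is some $\pm\mathbf e_j$, that is, if it has the form $z_jI^\alpha$ or $\bar z_jI^\alpha$. The coefficient of $M$ in a polynomial $X$ is written $X_M$. Given complex polynomials $g_j=\sum_{1\le|\alpha|\le k}g_{j\alpha}I^\alpha$, define

$$\mathcal D=\sum_{j=1}^m\Big((i\omega_j+g_j)\,z_j\frac{\partial}{\partial z_j}+(-i\omega_j+\bar g_j)\,\bar z_j\frac{\partial}{\partial\bar z_j}\Big). \tag{2.2}$$

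**2.1. Lemma.** *Let $p$ be critical. There are unique $g_1,\dots,g_m$ as above, and a unique polynomial map $\Phi:\mathbb C^m\to\mathbb R^n$ of degree at most $2k+1$ with $\Phi(0)=\mathbf 0$, such that*

$$\mathcal D\Phi=C_p\Phi+\mathbf Q(\Phi)+O(|z|^{2k+2}) \tag{2.3}$$

*and the resonant part of the first component of $\Phi$ is $\sum(z_j+\bar z_j)$. The coefficients of $\Phi$ and $g_j$ are rational functions, over $\mathbb Q(i)$, of the coefficients of $p$ and the Taylor coefficients of $\mathbf Q$ through degree $2k+1$. These functions are regular for critical $p$.*

**Proof.** The linear terms force $\Phi_{z_j}=\mathbf v_j$, where $\mathbf v_j=(1,i\omega_j,\dots,(i\omega_j)^{n-1})$ is an eigenvector of $C_p$. Proceed by degree. For a nonresonant $M$ of weight $\nu$, (2.3) prescribes $(s_\nu-C_p)\Phi_M$ in terms of lower degrees, and $s_\nu$ is not an eigenvalue.

For $M=z_jI^\alpha$ with $\alpha\ne0$, (2.3) prescribes $(i\omega_j-C_p)\Phi_M+g_{j\alpha}\mathbf v_j$. Since $i\omega_j$ is simple, $\mathbf v_j$ spans both the kernel of $i\omega_j-C_p$ and a complement to its image. Its first entry is $1$, so there is exactly one solution in which $\Phi_M$ has first entry $0$.

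The monomials $\bar z_jI^\alpha$ are treated in the same way, with $\bar g_{j\alpha}$ as a separate unknown. Uniqueness shows that the solution is invariant under conjugation. □

We call $G_j=2\operatorname{Re}g_j$ the **amplitude polynomials** of (2.1).

**2.2. Lemma.** *For critical $p$, the system (2.1) has a local center manifold with coordinates $z\in\mathbb C^m$ on which*

$$\dot I_j=I_jG_j(I)+O(r^{k+3/2}),\qquad j=1,\dots,m. \tag{2.4}$$

*If the origin is asymptotically stable, or unstable, on this manifold, then the same holds for (2.1).*

**Proof.** Use local coordinates $\mathbf w=\Phi(z)+\mathbf y$, with $\mathbf y$ in the stable subspace of $C_p$. The linear part is then block diagonal. By (2.3), the vector field on $\mathbf y=\mathbf 0$ is $(\mathcal Dz,\mathbf 0)+O(|z|^{2k+2})$.

By the existence and approximation theorems [5, Ch. 1, Thms. 1 and 3], there is a center manifold $\mathbf y=O(|z|^{2k+2})$. On it, $\dot z_j=z_j(i\omega_j+g_j)+O(|z|^{2k+2})$, which gives (2.4). The last statement is the reduction principle [5, Ch. 1, Thm. 2]. □

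# Part 2. Realization

## 3. The recursion for the scalar equation

In Sections 3–6 we take $\mathbf Q=w_1^2\mathbf e_n$. Let $X$ be the first component of $\Phi$. Modulo terms of degree $\ge2k+2$, equation (2.3) says that $\Phi=(X,\mathcal DX,\dots,\mathcal D^{n-1}X)$ and

$$p(\mathcal D)X=X^2.$$

Write $\mathcal D=\mathcal S+\mathcal G$, where $\mathcal S$ contains the terms $\pm i\omega_j$ of (2.2). Then $\mathcal S$ multiplies a monomial of weight $\nu$ by $s_\nu$, while $\mathcal G$ preserves weight and raises degree by at least two. So $\mathcal S$ and $\mathcal G$ commute. For a monomial $M$ of weight $\nu$ and degree between $2$ and $2k+1$, Taylor's formula gives

$$p(s_\nu)X_M+\sum_{h=1}^k\frac{p^{(h)}(s_\nu)}{h!}(\mathcal G^hX)_M=(X^2)_M. \tag{3.1}$$

We **attach** one unknown to each such $M$. It is $X_M$ if $M$ is nonresonant, $g_{j\alpha}$ if $M=z_jI^\alpha$, and $\bar g_{j\alpha}$ if $M=\bar z_jI^\alpha$.

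**3.1. Lemma.** *The unknown attached to $M$ occurs in (3.1) only linearly, with coefficient $p(s_\nu)$ if $M$ is nonresonant and $p'(s_\nu)$ if $M$ is resonant. Every other unknown in (3.1) is attached to a proper divisor of $M$.*

**Proof.** This is clear for $(X^2)_M$. A term of $(\mathcal G^hX)_M$ is an integer times $X_{M_0}$ times $h$ coefficients of the $g_j$ or $\bar g_j$. These arise from a factorization $M=M_0I^{\sigma_1}\cdots I^{\sigma_h}$ with all $\sigma$'s nonzero.

A factor $g_{j\sigma}$ arises only when $\mathcal G$ acts on a monomial containing $z_j$, so $z_jI^\sigma$ divides $M$. The two are equal only if $h=1$ and $M_0=z_j$. The same holds for $\bar g_{j\sigma}$. □

The points $s_\nu$ with $|\nu|\le k+1$ are called **nodes**, and $|\nu|$ is the **level** of the node. Their number $V$ is at most $(2k+3)^m$. For $|\nu|\ne1$ put

$$H_\nu=1/p(s_\nu).$$

The **level** of $g_{j\alpha}$ is $|\alpha|+1$. If it equals $l$, then each divisor of $z_jI^\alpha$ has a weight $\nu$ with $|\nu|\le l$. By Lemma 3.1, *a coefficient $g_{j\alpha}$ of level $l$ depends only on the $k$-jets of $p$ at nodes of level at most $l$.* We use (3.1) to define it for any $p$, critical or not, that has simple roots at the nodes of level $1$ and no roots at the other nodes of level at most $l$.

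**3.2. Example.** For $m=2$ and $k=1$, (3.1) gives

$$p'(i\omega_1)\,g_{1,\mathbf e_2}=4\big(H_{(1,1)}+H_{(1,-1)}+H_0\big),\qquad p'(i\omega_2)\,g_{2,\mathbf e_1}=4\big(H_{(1,1)}+H_{(-1,1)}+H_0\big).$$

Suppose $p'(i\omega_j)=i\delta$ with $\delta>0$. The coefficient of $I_2$ in $G_1$ and that of $I_1$ in $G_2$ are then

$$(8/\delta)\operatorname{Im}\big(H_{(1,1)}\pm H_{(1,-1)}\big).$$

The imaginary parts of the $H_\nu$ control these two numbers independently, and the real parts remain free. We will use this freedom to make the $H_\nu$ large, since small values of $p$ can be imposed without losing stability. □

## 4. Dependence on the highest level

For $\gamma\in\mathbb N^m$ let $\Gamma(\gamma)$ be the set of $\nu\in\mathbb Z^m$ with $|\nu_h|=\gamma_h$ for all $h$. The sets $\Gamma(\gamma)$ with $|\gamma|=l$ partition the weights of level $l$.

**4.1. Lemma.** *Let $2\le l=|\gamma|\le k+1$, let $\gamma_j>0$, and put $\alpha=\gamma-\mathbf e_j$. Then*

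$$p'(i\omega_j)\,g_{j\alpha}=\sum_{\nu\in\Gamma(\gamma),\ \nu_j>0}A_{j\nu}H_\nu+B_{j\alpha}, \tag{4.1}$$

*where:*

1. *$B_{j\alpha}$ depends only on the $k$-jets of $p$ at nodes of level less than $l$.*
2. *$A_{j\nu}$ is a fixed nonzero polynomial, with nonnegative integer coefficients, in the $H_\sigma$ with $2\le|\sigma|<l$.*
3. *If these $H_\sigma$ are given values that depend only on $|\sigma|$, then all the $A_{j\nu}$ in (4.1) are equal.*

**Proof.** Write $\tau\preceq\sigma$ if each $\tau_h$ lies between $0$ and $\sigma_h$, inclusive. The **pure monomial** $Z_\sigma$ is the monomial of least degree with weight $\sigma$. Abbreviate $X_{Z_\sigma}$ to $X_\sigma$. No $I_h$ divides $Z_\sigma$, so the sum in (3.1) vanishes for pure monomials. Hence $X_\sigma=1$ for $|\sigma|=1$, and for $|\sigma|\ge2$,

$$X_\sigma=H_\sigma T_\sigma,\qquad T_\sigma=\sum_{\tau\preceq\sigma,\ \tau\ne0,\sigma}X_\tau X_{\sigma-\tau}. \tag{4.2}$$

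Let $M=z_jI^\alpha=z^\gamma\bar z^{\gamma-\mathbf e_j}$. The only divisors of $M$ whose weights have level $l$ are the $Z_\nu$ with $\nu\in\Gamma(\gamma)$ and $\nu_j>0$. So the only data of level $l$ entering $g_{j\alpha}$ are the corresponding $H_\nu$. Regard these as independent variables, fix one of them, and let $\partial=\partial/\partial H_\nu$.

By Lemma 3.1, an unknown attached to a divisor of $M$ can depend on $H_\nu$ only if that divisor is a multiple of $Z_\nu$. These divisors are

$$M_\tau=Z_\nu Z_{-\tau},\qquad\tau\preceq\nu-\mathbf e_j.$$

The weight of $M_\tau$ is $\nu-\tau$, so the only resonant one is $M_{\nu-\mathbf e_j}=M$. Since $M_\tau/Z_\nu$ is pure, $M_\tau$ is not the product of a multiple of $Z_\nu$ with any $I^\sigma\ne1$. Therefore the sum over $h$ in equation (3.1) for $M_\tau$ is independent of $H_\nu$, apart from the term $p'(i\omega_j)g_{j\alpha}$ when $M_\tau=M$.

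Put $Y_\tau=\partial X_{M_\tau}$. Differentiating (3.1) gives

$$Y_0=T_\nu,\qquad Y_\tau=2H_{\nu-\tau}\sum_{0\ne\sigma\preceq\tau}X_{-\sigma}Y_{\tau-\sigma}\quad(\tau\ne0,\ \nu-\mathbf e_j), \tag{4.3}$$

and

$$A_{j\nu}:=p'(i\omega_j)\,\partial g_{j\alpha}=2\sum_{0\ne\sigma\preceq\nu-\mathbf e_j}X_{-\sigma}Y_{\nu-\mathbf e_j-\sigma}. \tag{4.4}$$

Statement 2 follows from (4.2)–(4.4). In particular, no $A_{j\nu}$ involves a variable of level $l$. So $g_{j\alpha}$ is an affine function of those variables, which gives (4.1) and statement 1.

Finally, if $H_\sigma$ depends only on $|\sigma|$, then (4.2)–(4.4) are invariant under changing the sign of any coordinate other than the $j$-th. This gives statement 3. □

## 5. Placing the roots

Let $K=k+3$ and assume $n\ge KV$. Let $\mathbb K$ be either $\mathbb Q$ or $\mathbb R$. For $1\le l\le k+1$, a monic polynomial $p\in\mathbb K[s]$ of degree $n$ is **$l$-admissible** if:

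- the nodes of level $1$ are simple roots;
- the nodes of level greater than $l$ are roots of multiplicity exactly $K$;
- all other roots have negative real part.

Thus $(k+1)$-admissible means critical. We will release the multiple roots into the left half-plane one level at a time.

**5.1. Lemma.** *(a) There is a $1$-admissible $p$ and a positive $\delta\in\mathbb K$ with $p'(i\omega_j)=i\delta$ for all $j$.*

*(b) Let $p$ be $(l-1)$-admissible, where $2\le l\le k+1$. Let $w_\nu\in\mathbb K(i)$, for $|\nu|=l$, be nonzero and sufficiently small, with $w_{-\nu}=\bar w_\nu$. Then there is an $l$-admissible $\tilde p$ that has $\tilde p(s_\nu)=w_\nu$ for $|\nu|=l$ and has the same $(K-1)$-jet as $p$ at every other node.*

**Proof.** We begin with (b). For $|\nu|=l$, write $p(s_\nu+u)=\kappa_\nu u^K+O(u^{K+1})$, with $\kappa_\nu\ne0$. Choose $a_\nu$ such that

$$\kappa_\nu a_\nu^K=w_\nu,\qquad|\arg a_\nu|\le\pi/3,\qquad a_{-\nu}=\bar a_\nu,$$

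and let $a=\max|a_\nu|$. By Hermite interpolation there is a unique polynomial $\eta$ of degree less than $KV$ such that

$$\eta(s_\nu+u)\equiv\kappa_\nu\big((u+a_\nu)^K-u^K\big)\pmod{u^K} \tag{5.1}$$

at the nodes of level $l$, and $\eta$ has zero $(K-1)$-jet at all other nodes. It is real, and its coefficients are $O(a)$. The monic polynomial $\tilde p=p+\eta$ has the required values and jets. Near a node of level $l$,

$$\tilde p(s_\nu+u)=\kappa_\nu(u+a_\nu)^K+u^K\,O(|u|+a).$$

The disc $|u+a_\nu|\le|a_\nu|/3$ lies in the open left half-plane. On its boundary the first term has modulus $|\kappa_\nu|3^{-K}|a_\nu|^K$, and the second is $O(a|a_\nu|^K)$. For small $a$, Rouché's theorem puts $K$ roots of $\tilde p$ in this disc.

The roots of $p$ in the open left half-plane remain there, by continuity. The roots at nodes of level $1$ and of level greater than $l$ persist, with at least their former multiplicities, because the jets there are unchanged. This accounts for all $n$ roots, so $\tilde p$ satisfies the three conditions on roots.

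The prescribed values and jets define an affine space over $\mathbb K$. Each polynomial in it is divisible by $\prod(s^2+\omega_j^2)\prod_{l<|\nu|\le k+1}(s-s_\nu)^K$. The conditions on roots say that the quotient has all roots in the open left half-plane, which is an open condition. So $\tilde p$ can be chosen in $\mathbb K[s]$.

For (a), start from $(s+1)^{n-KV}\prod_{|\nu|\le k+1}(s-s_\nu)^K$ and define $\kappa_\nu$ as before. Use (5.1) at $\nu=0$, with a small $a_0>0$, and use zero jets at levels $\ge2$. At $\nu=\pm\mathbf e_j$ use the jet

$$\kappa_\nu\big(u(u+a_\nu)^{K-1}-u^K\big),\qquad\text{where}\quad\kappa_\nu a_\nu^{K-1}=\pm i\delta,\quad a_{-\nu}=\bar a_\nu.$$

We can again arrange $|\arg a_\nu|\le\pi/3$, since $K-1\ge3$. For small $\delta$ the preceding argument applies, with Rouché's theorem used on $\tilde p(s_\nu+u)/u$ at the nodes of level $1$. For the passage to $\mathbb K[s]$, use the affine space defined by $\tilde p(i\omega_j)=0$, $\tilde p'(i\omega_j)=i\delta$, and the zero jets. □

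## 6. Realization in the scalar equation

**6.1. Theorem.** *Let $n\ge KV$. Let $G_j=\sum_{1\le|\alpha|\le k}G_{j\alpha}I^\alpha$, for $j=1,\dots,m$, have coefficients in $\mathbb K$. There is a critical $p\in\mathbb K[s]$ of degree $n$ for which (1.3) has amplitude polynomials $G=(G_1,\dots,G_m)$. It can be chosen so that the map from critical polynomials to amplitude polynomials is a submersion at $p$.*

**Proof.** We prove the following by induction on $l$. For every $\varepsilon>0$ there are an $l$-admissible $p$, with $p'(i\omega_j)=i\delta$ for all $j$, and positive numbers $L_2,\dots,L_l$, such that

1. $|H_\sigma/L_{|\sigma|}-1|<\varepsilon$ for $2\le|\sigma|\le l$;
2. $2\operatorname{Re}g_{j\alpha}=G_{j\alpha}$ for all coefficients of level at most $l$.

For $l=1$ this is Lemma 5.1(a). For $l\ge2$, take $p$ from stage $l-1$, with a tolerance $\varepsilon'\le\varepsilon$ to be fixed below.

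Consider one $\gamma$ with $|\gamma|=l$, and let $J=\{j:\gamma_j>0\}$. For $j\in J$, let $A_j>0$ be the common value of the $A_{j\nu}$ in (4.1) when each $H_\sigma$ is replaced by $L_{|\sigma|}$. The polynomials $A_{j\nu}$ have nonnegative coefficients, so

$$A_{j\nu}=A_j(1+\theta_{j\nu}),\qquad|\theta_{j\nu}|\le\theta:=(1+\varepsilon')^{d_0}-1,$$

where $d_0$ bounds the degrees of all these polynomials. This estimate does not depend on the sizes of the $L$'s. Fix $\varepsilon'$ so that $2m\theta<\min\{\varepsilon,1\}$.

We look for the new values in the form

$$H_\nu=L\Big(1+i\sum_{h\in J}y_h\operatorname{sgn}\nu_h\Big),\qquad\nu\in\Gamma(\gamma), \tag{6.1}$$

with $L\in\mathbb K$ large and positive, and $y_h$ real. Note that $H_{-\nu}=\bar H_\nu$. Let $\langle\cdot\rangle_j$ denote the average over the $2^{|J|-1}$ weights $\nu\in\Gamma(\gamma)$ with $\nu_j>0$. Then $\langle\operatorname{sgn}\nu_h\rangle_j$ is $1$ if $h=j$, and $0$ otherwise. By (4.1), the equations $2\operatorname{Re}g_{j\alpha}=G_{j\alpha}$, for $j\in J$ and $\alpha=\gamma-\mathbf e_j$, become

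$$y_j+\sum_{h\in J}\big\langle\operatorname{Re}\theta_{j\nu}\,\operatorname{sgn}\nu_h\big\rangle_j\,y_h=-\big\langle\operatorname{Im}\theta_{j\nu}\big\rangle_j+\frac{\delta G_{j\alpha}/2-\operatorname{Im}B_{j\alpha}}{2^{|J|-1}A_jL}. \tag{6.2}$$

The matrix of this system differs from the identity by at most $m\theta<1/2$ in the maximum row sum norm. So there is a unique solution, and

$$\max|y_h|\le2\theta+O(1/L)\qquad\text{as }L\to\infty.$$

The solution lies in $\mathbb K$, because $A_{j\nu}$ and $B_{j\alpha}$ lie in $\mathbb K(i)$.

Do this for every $\gamma$ with $|\gamma|=l$, using one large $L=L_l$. Then $|H_\nu/L-1|<\varepsilon$, and the numbers $w_\nu=1/H_\nu$ have modulus at most $1/L$. Lemma 5.1(b) supplies an $l$-admissible polynomial with these values and with unchanged jets at lower levels. The $A_{j\nu}$, the $B_{j\alpha}$, and the coefficients of lower level are therefore unchanged, and 1 and 2 hold at stage $l$. Stage $k+1$ gives the required critical polynomial.

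It remains to check the submersion property. By Hermite interpolation, the values of $p$ at nodes of level $\ge2$ can be varied freely, subject to conjugation, while all other $k$-jet data at the nodes stay fixed. Small variations of this kind keep $p$ critical. So all the variables $y_h$ in (6.1), for all $\gamma$, can be varied independently.

Order the coefficients $2\operatorname{Re}g_{j\alpha}$ and these variables by level. The Jacobian matrix is block triangular. Its diagonal blocks are the matrices of the systems (6.2), up to nonzero row factors, so it is invertible. □

## 7. Blowing up a generic unfolding

The next theorem is the precise form of Theorem 1.3. The rescaling in its proof is the standard one for a single Jordan block; see [3].

**7.1. Theorem.** *Let $n\ge KV$, let $\mathbf f$ be a generic unfolding of an $n\times n$ nilpotent matrix $N$, and let $G$ be as in Theorem 6.1. Every neighborhood of $(\mathbf 0,\mathbf 0)$ contains a rest point $(\mathbf x,\boldsymbol\mu)$ with the following property. For some $\epsilon>0$, some $U\in\mathrm{GL}_n$, and some critical $p$, the system*

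$$\dot{\mathbf w}=\epsilon^{-1}U^{-1}\mathbf f(\mathbf x+U\mathbf w,\boldsymbol\mu) \tag{7.1}$$

*has linear part $C_p$ and amplitude polynomials $G$.*

**Proof.** By (G2) there is a smooth map $A\mapsto(\mathbf x(A),\boldsymbol\mu(A),T(A))$, defined for matrices $A$ near $N$ and equal to $(\mathbf 0,\mathbf 0,\mathrm{id})$ at $N$, along which $\mathbf f=\mathbf 0$ and $T^{-1}\mathbf f_{\mathbf x}T=A$. Set $\boldsymbol\mu=\boldsymbol\mu(A)$ and use coordinates $\mathbf x=\mathbf x(A)+T(A)\mathbf y$. The system becomes

$$\dot{\mathbf y}=A\mathbf y+\mathbf R(\mathbf y,A),\qquad\mathbf R=O(|\mathbf y|^2).$$

Let $b(A)$ be the coefficient of $y_1^2$ in the last component of $\mathbf R$. By (G1), $b(N)\ne0$.

Form $A_0$ from $N$ by replacing each zero on the superdiagonal with a small positive number. We take $A_0$ so close to $N$ that $b(A_0)\ne0$ and $(\mathbf x(A_0),\boldsymbol\mu(A_0))$ is interior to the given neighborhood. Let $a_1,\dots,a_{n-1}$ be the superdiagonal entries of $A_0$, and define

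$$\Delta=\operatorname{diag}(\delta_1,\dots,\delta_n),\qquad\delta_1=1,\qquad\delta_{j+1}=\epsilon\delta_j/a_j.$$

Now take $A=\epsilon\Delta C_p\Delta^{-1}$. This matrix equals $A_0$ except in the last row, whose $j$-th entry is a constant times $c_{j-1}\epsilon^{n-j+1}$. Thus $A$ is polynomial in $(p,\epsilon)$ and equals $A_0$ at $\epsilon=0$.

Put $\kappa=\epsilon\delta_n/b(A_0)$ and $U=\kappa T(A)\Delta$. Then (7.1) has the form (2.1), with

$$\mathbf Q(\mathbf w)=(\epsilon\kappa)^{-1}\Delta^{-1}\mathbf R(\kappa\Delta\mathbf w,A).$$

The coefficient of $\mathbf w^\beta$ in the $h$-th component of $\mathbf Q$ is the corresponding coefficient of $\mathbf R$, times a constant, times $\epsilon$ to the power

$$n(|\beta|-1)-h+\sum_j(j-1)\beta_j.$$

For $|\beta|\ge2$ this exponent is positive, except that it is zero for the term $w_1^2\mathbf e_n$. The coefficient of that term is $b(A)/b(A_0)$. So the Taylor coefficients of $\mathbf Q$ extend smoothly to $\epsilon=0$, where they are those of $w_1^2\mathbf e_n$.

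By Lemma 2.1, the amplitude polynomials are a smooth function of $(p,\epsilon)$ for critical $p$. By Theorem 6.1, there is a point $(p,0)$ at which this function equals $G$ and is a submersion in $p$. The implicit function theorem gives a solution $p$ for each small $\epsilon>0$. □

# Part 3. Undecidability

## 8. A Diophantine equation as a growth rate

By the theorem of Davis, Putnam, Robinson, and Matiyasevich [12], there is an integer polynomial $P(q,a_1,\dots,a_\ell)$, of some degree $d\ge1$, such that

$$q\in\mathcal H\iff P(q,\mathbf a)=0\text{ for some }\mathbf a\in\mathbb Z^\ell.$$

Fix $q$ and write $P(\mathbf a)$ for $P(q,\mathbf a)$. From the coefficients we can compute a positive integer $c$ such that

$$\Lambda(\mathbf a)=c\,(1+|\mathbf a|^2)^d$$

bounds $|\nabla P|$ on the unit ball about $\mathbf a$, for every $\mathbf a\in\mathbb R^\ell$. Here $|\cdot|$ is the Euclidean norm. The use of such a bound to turn a Diophantine equation into a real inequality goes back to Richardson [15].

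On $\mathbb C^{\ell+1}\times\mathbb R^\ell$ consider the flow

$$\varphi_\tau(\zeta,\mathbf a)=(e^{i\tau}\zeta_0,\ e^{ia_1\tau}\zeta_1,\dots,e^{ia_\ell\tau}\zeta_\ell,\ \mathbf a),$$

with generating vector field $\mathcal R$. Define

$$S=4P^2+\Lambda^2\sum_{j=1}^\ell|\zeta_j-1|^2,\qquad W=1+49\Lambda^6|\zeta_0-1|^2,\qquad\psi=\frac{1-S}{W}.$$

**8.1. Lemma.** *(a) If $q\notin\mathcal H$, then $\int_0^{4\pi}\psi\circ\varphi_\tau\,d\tau\le0$ everywhere.*

*(b) If $\mathbf a\in\mathbb Z^\ell$ and $P(\mathbf a)=0$, then $\psi$ has positive mean on the $2\pi$-periodic orbit through $(1,\dots,1,\mathbf a)$.*

**Proof.** (a) Since $W\circ\varphi_{2\pi}=W$, it is enough to show that $S+S\circ\varphi_{2\pi}\ge2$ everywhere. Suppose this fails at $(\zeta,\mathbf a)$. Then $|P(\mathbf a)|<1/2$. Also

$$|e^{2\pi ia_j}-1|\le|e^{2\pi ia_j}\zeta_j-1|+|\zeta_j-1|,$$

so $\sum_j|e^{2\pi ia_j}-1|^2<4/\Lambda^2$. Since $|e^{2\pi ia}-1|\ge4\operatorname{dist}(a,\mathbb Z)$, some $\mathbf a^*\in\mathbb Z^\ell$ satisfies $|\mathbf a-\mathbf a^*|<1/(2\Lambda)$. Then $|P(\mathbf a^*)|<1$, so $P(\mathbf a^*)=0$. This contradicts $q\notin\mathcal H$.

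(b) On this orbit $W\le2$ for $|\tau|\le1/(7\Lambda^3)$. Hence

$$\int_{-\pi}^{\pi}\frac{d\tau}{W}\ge\frac1{7\Lambda^3}.$$

For integers $a_j$ we have $|e^{ia_j\tau}-1|\le|a_j|\,|e^{i\tau}-1|$. Since $|\mathbf a|^2\le\Lambda$, this gives $S\le\Lambda^3|\zeta_0-1|^2$, so

$$\int_{-\pi}^{\pi}\frac SW\,d\tau\le\frac{2\pi}{49\Lambda^3}<\frac1{7\Lambda^3}.\qquad\square$$

To bring all values of $\mathbf a$ into a bounded region, put $a_j=b_j/b_0$. Use the variables

$$\xi=(\zeta,b_0,\dots,b_\ell)\in\mathbb R^{3\ell+3},$$

with each $b_j$ constant along $\mathcal R$. Let $E=16d+4$, and define a vector field $F$ and a function $\Psi$ by

$$F=b_0^E\,W\,\mathcal R,\qquad\Psi=b_0^{2E}(1-S). \tag{8.1}$$

As polynomials in $\mathbf a$, $S$ has degree at most $4d$ and $W\mathcal R$ has degree at most $12d+1$. So $F$ and $\Psi$ are polynomial in $\xi$, with integer coefficients and degree at most $2E+2$.

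**8.2. Lemma.** *If $q\notin\mathcal H$, there is a $C^1$ function $u$ on $\mathbb R^{3\ell+3}$ with $\Psi+F\cdot\nabla u\le0$.*

**Proof.** Let

$$\tilde u=\int_0^{4\pi}\Big(1-\frac{\tau}{4\pi}\Big)\,\psi\circ\varphi_\tau\,d\tau.$$

Integration by parts and Lemma 8.1(a) give

$$\psi+\mathcal R\cdot\nabla\tilde u=\frac1{4\pi}\int_0^{4\pi}\psi\circ\varphi_\tau\,d\tau\le0.$$

For bounded $\zeta$ and $0\le\tau\le4\pi$, the first derivatives of $\varphi_\tau$ with respect to $(\zeta,\mathbf a)$ are bounded. Since $W\ge1$, both $\tilde u$ and its first derivatives are $O((1+|\mathbf a|)^{16d})$.

On bounded sets of $\xi$, therefore, $u=b_0^E\tilde u$ is $O(b_0^4)$ and its gradient with respect to $\xi$ is $O(b_0^2)$. So $u$ extends by zero to a $C^1$ function across $b_0=0$. For $b_0\ne0$,

$$\Psi+F\cdot\nabla u=b_0^{2E}\,W\,(\psi+\mathcal R\cdot\nabla\tilde u)\le0,$$

and the case $b_0=0$ follows by continuity. □

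## 9. Amplitude equations that encode halting

From now on,

$$m=3\ell+4,\qquad k=m+2E+3. \tag{9.1}$$

These numbers do not depend on $q$. Fix a simplex in $\mathbb R^{m-1}$ that has rational vertices and contains the cube $[-1,1]^{m-1}$ in its interior. Identify each point $\xi$ with its barycentric coordinates $(\xi_1,\dots,\xi_m)$. In these coordinates the components of $F$ satisfy $\sum F_j=0$.

Let $\Pi=\xi_1\cdots\xi_m$. For amplitudes $I\ne0$ put $\xi=I/r$, which is a point of the simplex. Define $G^q$ by

$$I_jG^q_j(I)=r^k\,\Pi(\xi)\big(F_j(\xi)+\Psi(\xi)\xi_j\big)-r^kI_j. \tag{9.2}$$

The first term on the right is $I_1\cdots I_m$ times a homogeneous polynomial of degree $2E+3$. So $G_j^q$ is a rational polynomial of degree $k$ without constant term, and it is computable from $q$.

The first term of (9.2) stores the integral of $\Psi$ in $\log r$, much as in Korda's projective lift [10]. The second is a weak damping which, together with Lemma 8.2, makes stability immune to higher order terms.

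**9.1. Theorem.** *Consider any $C^1$ vector field near $0\in\mathbb C^m$ that vanishes at $0$ and satisfies (2.4) with $G=G^q$. The origin is asymptotically stable if $q\notin\mathcal H$, and unstable if $q\in\mathcal H$.*

**Proof.** Along any nonzero solution near the origin, (2.4) and (9.2) give

$$\dot\xi=r^{k-1}\Pi F+O(r^{k+1/2}),\qquad\frac{d}{dt}\log r=r^{k-1}\Pi\Psi-r^k+O(r^{k+1/2}). \tag{9.3}$$

Suppose $q\notin\mathcal H$, and take $u$ from Lemma 8.2. On the simplex, $\Pi\ge0$, and $u$ and $\nabla u$ are bounded. Hence for small $r$,

$$\frac d{dt}\big(\log r+u(\xi)\big)\le-r^k+O(r^{k+1/2})\le-\tfrac12r^k.$$

The function $re^{u(\xi)}$ is comparable to $r=|z|^2$, so it is a strict Lyapunov function. The origin is asymptotically stable.

Now suppose $q\in\mathcal H$, and let $\mathbf a^*$ be an integer zero of $P$. Put $b_0^*=1/(1+|\mathbf a^*|)$. With this value of $b_0$, the periodic orbit of Lemma 8.1(b) becomes an orbit $\xi^*(\tau)$ in the cube, and hence in the interior of the simplex.

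Choose a compact neighborhood $\mathcal U$ of this orbit on which $\Pi$ and $b_0$ are positive. Use $(\zeta,\mathbf a,b_0)$ as coordinates on $\mathcal U$, and measure distances in them. While $\xi\in\mathcal U$, change time by $d\tau=r^{k-1}\Pi\,b_0^EW\,dt$. Then (9.3) becomes

$$\frac{d\xi}{d\tau}=\mathcal R+O(r),\qquad\frac{d}{d\tau}\log r=b_0^E\psi+O(r). \tag{9.4}$$

Let $2\lambda>0$ be the mean of $b_0^E\psi$ on $\xi^*$. Choose $\beta>0$ so that every point within distance $\beta$ of a point of the orbit lies in $\mathcal U$, and the values of $b_0^E\psi$ at the two points differ by at most $\lambda/2$.

Assume that the origin is stable. For each small $\rho>0$ there is then a solution with $\xi(0)=\xi^*(0)$ and $0<r\le\rho$ for all $t\ge0$. Let $[0,T)$ be the maximal $\tau$-interval on which $|\xi(\tau)-\xi^*(\tau)|<\beta$. If $\rho$ is small, (9.4) gives

$$\log r(\tau_2)-\log r(\tau_1)\ge\lambda(\tau_2-\tau_1)-C\qquad(0\le\tau_1\le\tau_2<T), \tag{9.5}$$

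where $C$ is independent of $\rho$. Since $r\le\rho$, it follows that $T<\infty$. Also $r$, and therefore $d\tau/dt$, has a positive lower bound on $[0,T)$. So $T$ is reached in finite time $t$, and

$$|\xi(T)-\xi^*(T)|=\beta. \tag{9.6}$$

On the other hand, (9.5) gives $r(\tau)\le e^C\rho\,e^{-\lambda(T-\tau)}$. In what follows, the implied constants are independent of $\rho$ and $T$. The coordinates $\mathbf a$ and $b_0$ are constant along $\mathcal R$, so integrating (9.4) yields

$$|\mathbf a(\tau)-\mathbf a^*|+|b_0(\tau)-b_0^*|=O\big(\rho\,e^{-\lambda(T-\tau)}\big).$$

With the convention $a_0^*=1$, it follows that for $j=0,\dots,\ell$,

$$\frac d{d\tau}\big(e^{-ia_j^*\tau}\zeta_j\big)=O\big(|\mathbf a-\mathbf a^*|+r\big)=O\big(\rho\,e^{-\lambda(T-\tau)}\big).$$

One more integration gives $|\xi(T)-\xi^*(T)|=O(\rho)$. For small $\rho$ this contradicts (9.6), so the origin is unstable. □

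## 10. Proofs of the main theorems

With $m$ and $k$ as in (9.1), put

$$n_0=(k+3)(2k+3)^m.$$

Then $n_0\ge KV$.

**Proof of Theorem 1.2.** Given $q$, compute $G^q$. Enumerate the monic rational polynomials $p$ of degree $n$. Test each for criticality, by division and the Routh–Hurwitz criterion. For the critical ones, compute the amplitude polynomials of (1.3) by (3.1). Stop when these equal $G^q$.

The search terminates, by Theorem 6.1 with $\mathbb K=\mathbb Q$. By Lemma 2.2 and Theorem 9.1, the zero solution of (1.3) is asymptotically stable if $q\notin\mathcal H$ and unstable if $q\in\mathcal H$.

For $\lambda>0$, the substitution $\tilde x(t)=\lambda^nx(\lambda t)$ preserves the form (1.3) and the stability type, and replaces $p(s)$ by $\lambda^np(s/\lambda)$. Taking $\lambda$ to be a common denominator of the coefficients of $p$ makes them integers. □

**Proof of Theorem 1.1.** We may assume that $\rho$ is rational. Given $q$, consider the tuples $(\mathbf x,\boldsymbol\mu,\epsilon,U,p)$ such that:

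- $(\mathbf x,\boldsymbol\mu)$ is a rest point of norm less than $\rho$;
- $\epsilon>0$, $U$ is invertible, and $p$ is critical;
- the system (7.1) has linear part $C_p$ and amplitude polynomials $G^q$.

By Lemma 2.1 and the Routh–Hurwitz criterion, these tuples form a semialgebraic set with a description over $\mathbb Q$ that is computable from $q$. By Theorem 7.1 the set is nonempty. A point with real algebraic coordinates can be computed in any nonempty semialgebraic set so described [4]. Lemma 2.2 and Theorem 9.1 show that the resulting rest point has the stated stability type. Since $\mathcal H$ is undecidable, the theorem follows. □

The theorem also applies to the behavior at neighboring parameter values. Call a rest point $(\mathbf x^*,\boldsymbol\mu^*)$ **safe** if for each $\varepsilon>0$ there is a $\delta>0$ such that

$$|\mathbf x(0)-\mathbf x^*|+|\boldsymbol\mu-\boldsymbol\mu^*|<\delta\quad\Longrightarrow\quad|\mathbf x(t)-\mathbf x^*|<\varepsilon\ \text{ for all }t\ge0.$$

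Call it **dangerous** otherwise. At a bifurcation value this is the classical distinction between soft and hard loss of stability.

**10.1. Corollary.** *For $\mathbf f$ and $\rho$ as in Theorem 1.1, no algorithm decides whether a given rest point, with real algebraic coordinates and norm less than $\rho$, is safe or dangerous.*

**Proof.** An unstable rest point is dangerous. An asymptotically stable one is safe, by Malkin's theorem that asymptotic stability implies stability under small persistent perturbations [7, §56]. Now apply Theorem 1.1. □

**10.2. Remark.** The rest points used above are finitely determined. By Lemmas 2.1 and 2.2 and Theorem 9.1, every smooth vector field with the same $(2k+1)$-jet at such a point has the same stability type there. The number $k$ is an absolute constant, and the normal form through degree $2k+1$ is computable. So the difficulty is not a need for normal forms of ever higher order. A computable normal form of fixed order already determines the answer, and no algorithm can read the answer from it.
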